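\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ua}{\underline{a}}
\newcommand{\dq}{\partial_{\underline{x}}^q}

\begin{document}
\title{Rigidity of the $q$-deformed Dirac operator and $q$-Dirac operators for measures on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulembier and Sommen characterized their $q$-Dirac operator on $\mR^m$ by four axioms. The fourth prescribes that the spherical monogenics of every degree are null solutions. For $m\ge3$ we prove that it suffices to impose this axiom on an arbitrary infinite set of degrees, and that no finite set suffices. Apart from the axioms, only linearity is assumed. The fourth axiom can also be replaced by Spin$(m)$-invariance. We then determine all operators of degree $-1$ which satisfy the first three axioms. Those with a positive Fischer product correspond bijectively to the nondegenerate centrally symmetric probability measures on the sphere. For $m=2$ the criterion for uniqueness is proven for operators which lower the degree.
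\end{abstract}

\section{Introduction}

Jackson's $q$-derivative has several inequivalent extensions to Clifford analysis. The one studied here was introduced by Coulembier and Sommen in \cite{CS}, see also \cite{CS2}. It acts on functions of commuting variables and keeps the rotational symmetry of the Dirac operator. It gives rise to a $q$-Laplace operator, a deformation of $\mathfrak{osp}(1|2)$ and the $q$-Clifford-Hermite polynomials. More recent work has concentrated on other operators, built from coordinatewise Jackson derivatives (\cite{ZBS, ABZ}) or defined on quantum Euclidean space (\cite{BZS}).

The theory in \cite{CS} rests on a uniqueness theorem. Three axioms fix the derivative of the vector variable, impose a Leibniz rule for its square and require the square of the operator to be scalar. A fourth axiom states that the spherical monogenics of all degrees are annihilated. This last axiom is very strong, since it prescribes the operator on a complement of the multiples of the vector variable. To our knowledge it has not been determined how much of it is needed, or which operators appear when it is left out.

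We answer the first question completely for $m\ge 3$: when the fourth axiom is imposed only for the degrees in a set $K$, the operator is unique if and only if $K$ is infinite (theorem \ref{main}). The set $K$ can be arbitrarily sparse. As in \cite{CS}, the operator is not assumed to be homogeneous, invariant or continuous in any sense. The induction on the degree in \cite{CS} needs the fourth axiom at every step, so a different method is required. We study the leading term, along the complex null cone, of the difference of two solutions. This term turns out to be governed by a recursion which preserves positivity.

The second question is answered for operators which are homogeneous of degree $-1$. The model for the construction is the action of the Dunkl operators on $h$-harmonics, see \cite{Dunkl, DX}, and \cite{OSS} for the corresponding Dirac operator. We find that no reflection group is needed. The homogeneous orthogonal polynomials for general symmetric weights on the sphere, studied by Xu in \cite{Xu}, serve equally well. The splitting of the variables into raising and lowering parts which we use is familiar from multivariate Favard theorems, see e.g. \cite{ABD}.

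Section 2 recalls the axioms and their first consequences. In section 3 we prove uniqueness. Section 4 describes the homogeneous solutions of the first three axioms. These are used in section 5 to obtain the exact criterion and to treat the plane.

\section{Preliminaries}

Throughout, $m\ge2$, $q>0$, $q\neq1$ and $Q=q^2$. We abbreviate $[u]_q=(q^u-1)/(q-1)$ to $[u]$. This function of $u$ is strictly increasing, vanishes at $0$ and satisfies $[u+v]=[u]+q^u[v]$.

Put $R=\mR[x_1,\dots,x_m]$ and $\cP=R\otimes\mR_{0,m}$, where the generators of the Clifford algebra $\mR_{0,m}$ satisfy $e_ie_j+e_je_i=-2\delta_{ij}$. The homogeneous parts are $R_k$ and $\cP_k$, and $\mE$ is the Euler operator. An operator on $\cP$ is \emph{scalar} if it is of the form $T\otimes 1$. The vector variable $\ux=\sum_i e_ix_i$ satisfies $\ux^2=-r^2$, so left multiplication by $\ux$ is injective.

We write $\cM_k\subset\cP_k$ for the null solutions of the Dirac operator $-\sum_ie_i\partial_{x_i}$ and $\cH_k\subset R_k$ for the scalar spherical harmonics. Both $\cM_k$ and $\ux\cM_{k-1}$ lie in $\cH_k\otimes\mR_{0,m}$, and we have the Fischer decompositions (see \cite{DSS})
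\[
R_k=\cH_k\oplus r^2R_{k-2},\qquad \cP_k=\cM_k\oplus\ux\cP_{k-1}.
\]

The axioms of \cite{CS} for a linear operator $D$ on $\cP$ are
\begin{eqnarray*}
(A1)&&D(\ux)=[m],\\
(A2)&&D\ux^2=Q\ux^2D+(q+1)\ux,\\
(A3)&&D^2\mbox{ is scalar},\\
(A4)&&D\cM_k=0\mbox{ for all }k\in\mN=\{0,1,2,\dots\}.
\end{eqnarray*}

\begin{theorem}[{\cite[section 3.1]{CS}}]
Exactly one linear operator $\dq$ on $\cP$ satisfies $(A1)$--$(A4)$. For $M\in\cM_k$,
\begin{equation}\label{action}
\dq\ux^{2j}M=[2j]\ux^{2j-1}M,\qquad \dq\ux^{2j+1}M=[m+2j+2k]\ux^{2j}M.
\end{equation}
It is of the form $-\sum_ie_iD^0_i$ with commuting scalar operators $D_i^0$, and
\begin{equation}\label{onH}
D_i^0H=\frac{[m+2k-2]}{m+2k-2}\,\partial_{x_i}H\qquad\mbox{for }H\in\cH_k,\ k\ge1.
\end{equation}
\end{theorem}

Because $q\ne 1$, partial derivatives exist without $(A1)$ and $(A4)$. The fact that the operator $S$ below is scalar is taken from \cite{CS}.

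\begin{lemma}\label{vector}
A linear operator $D$ satisfies $(A2)$ and $(A3)$ if and only if $D=-\sum_ie_iD_i$ for commuting scalar operators $D_i$ with
\begin{equation}\label{Leib}
D_ir^2=Qr^2D_i+(q+1)x_i.
\end{equation}
In that case $S=D\ux+Q\ux D$ is scalar and
\begin{equation}\label{key}
Q(1-Q)r^2D_i=Sx_i-Qx_iS-(q+1)x_i.
\end{equation}
\end{lemma}
\begin{proof}
Axiom $(A2)$ gives
\begin{eqnarray*}
(q+1)S&=&D^2\ux^2-Q^2\ux^2D^2,\\
Q(1-Q)\ux^2D&=&S\ux-Q\ux S-(q+1)\ux.
\end{eqnarray*}
By the first identity and $(A3)$, $S$ is scalar. The second then shows that $D=-\sum_ie_iD_i$ with scalar $D_i$ satisfying \eqref{key}. For an operator of this form, $(A2)$ is equivalent to \eqref{Leib}. Moreover $D^2=-\sum_iD_i^2+\sum_{i<j}e_ie_j(D_iD_j-D_jD_i)$ is scalar exactly when the $D_i$ commute.
\end{proof}

For any scalar operators $D_i$ satisfying \eqref{Leib} we put $C_{ij}=D_ix_j+Qx_iD_j$. Then
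\begin{equation}\label{Cij}
D_iD_jr^2=Q^2r^2D_iD_j+(q+1)C_{ij},\qquad C_{ij}r^2=Qr^2C_{ij}+[4]x_ix_j.
\end{equation}
If the $D_i$ commute, it follows that $C_{ij}=C_{ji}$ and $S=\sum_iC_{ii}$.

A \emph{null vector} is a nonzero $a\in\mC^m$ with $\langle a,a\rangle=\sum_ia_i^2=0$. With it we associate $\ua=\sum_ie_ia_i$ and $z=\langle a,x\rangle$. Since $\ua^2=0$, the polynomial $z^k\ua$ is monogenic. As $a$ varies, the powers $z^k$ span the complexification of $\cH_k$.

\section{Uniqueness of the $q$-Dirac operator}

In this section $m\ge3$, and all spaces and operators are complexified. The polynomial $r^2$ is then irreducible, so $R/r^2R$ is a graded integral domain. Congruences are modulo $r^2$ unless another modulus is given.

\subsection{The leading term of a deformation}

We will repeatedly cancel monogenic factors in the following way.

\begin{lemma}\label{cancel}
If $\phi\in R$ and $\phi z^l\ua\in\ux^{2j+1}\cP$ for some null vector $a$, then $\phi\in r^{2j+2}R$.
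\end{lemma}
\begin{proof}
Multiplying by $\ux$ on the left and taking the scalar part gives $\phi z^{l+1}\in r^{2j+2}R$. The prime $r^2$ does not divide $z$.
\end{proof}

In the next three lemmas $D$ is a linear operator satisfying $(A1)$--$(A3)$, and we assume that $\delta=D-\dq$ is not zero.

\begin{lemma}\label{tau}
There are an integer $n\ge1$ and a scalar operator $\tau$, with $\tau r^2=Qr^2\tau$ and $\tau R\not\subset r^2R$, such that
\begin{equation}\label{delta}
\delta=\ux^{2n-2}(\tau\ux-Q\ux\tau),\qquad \delta\ux=Q\ux^{2n-1}(\ux\tau-\tau\ux).
\end{equation}
\end{lemma}
\begin{proof}
By lemma \ref{vector}, $\sigma=\delta\ux+Q\ux\delta$ is scalar and
\[
Q(1-Q)\ux^2\delta=\sigma\ux-Q\ux\sigma.
\]
In particular $\sigma\neq0$, and $\sigma(x_if)\equiv Qx_i\sigma(f)$ for $f\in R$. Axiom $(A1)$ gives $\ux\sigma(1)=Q\ux^2\delta(1)$, so $\sigma(1)\equiv0$. Hence $\sigma R\subset r^2R$. Take $n$ maximal with $\sigma R\subset r^{2n}R$ and define $\tau$ by $\sigma=Q(1-Q)\ux^{2n}\tau$. From $(A2)$ we have $\delta r^2=Qr^2\delta$, so the same relation holds for $\sigma$ and $\tau$. Both formulas follow.
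\end{proof}

The next lemma shows that, on the null cone, $\tau$ acts in each degree as a multiplication. It is the only place in this section where infinitely many degrees are needed.

\begin{lemma}\label{mult}
If $D\cM_k=0$ for infinitely many $k$, there are polynomials $p_l\in R$ such that
\begin{equation}\label{pl}
\tau f\equiv p_lf\qquad\mbox{for all }l\in\mN\mbox{ and }f\in R_l.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove
\begin{equation}\label{star}
x_i\tau(x_jf)\equiv x_j\tau(x_if)\qquad\mbox{for all }f\in R\mbox{ and all }i,j.
\end{equation}
Indeed, \eqref{star} implies that $\tau(u)/u$ is the same element $p_l$ of the fraction field of $R/r^2R$ for all monomials $u$ of degree $l$. In particular $x_2^l\tau(x_1^l)\equiv x_1^l\tau(x_2^l)$. Since $R/r^2R$ is a free module over $\mC[x_1,\dots,x_{m-1}]$, this forces $x_1^l$ to divide $\tau(x_1^l)$ in $R/r^2R$. So $p_l$ is represented by a polynomial.

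By \eqref{delta} we have $D_i=D_i^0+\delta_i$, with $\delta_i=-\ux^{2n-2}\eta_i$ and $\eta_i=\tau x_i-Qx_i\tau$.

\emph{The case $n\ge2$.} Both the $D_i$ and the $D_i^0$ commute, so
\[
D_i^0\delta_j-D_j^0\delta_i+\delta_iD_j-\delta_jD_i=0.
\]
The last two terms take values in $r^{2n-2}R$. Iterating \eqref{Leib} in the first two shows that $[2n-2]r^{2n-4}(x_i\eta_j-x_j\eta_i)$ takes values in $r^{2n-2}R$ as well. This is \eqref{star}.

\emph{The case $n=1$.} We call $u\in R$ \emph{flat} for the null vector $a$ if there is a $u'\in R$ with $D_iu=a_iu'$ for all $i$. Then $u'=a_s^{-1}D_su$ whenever $a_s\neq0$, so $u'$ is flat too, because the $D_i$ commute. Consider the statement
\begin{center}
$(F_l)$\quad for every null vector $a$ there is a flat $u$ with $u\equiv z^l$.
\end{center}
If $D\cM_k=0$, the bivector part of $D(z^k\ua)=0$ reads $a_jD_iz^k=a_iD_jz^k$, so $z^k$ is flat. Thus $(F_k)$ holds for arbitrarily large $k$. It is therefore enough to show that $(F_l)$ implies \eqref{star} for $f\in R_l$ and, when $l\geq 1$, also $(F_{l-1})$.

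Let $u=z^l+r^2u_1$ be flat. By \eqref{onH}, $D_i^0z^l=\rho_la_iz^{l-1}$ with $\rho_l>0$ for $l\ge1$. For $l=0$ this term is absent. Equation \eqref{Leib} yields
\[
a_iu'\equiv\rho_la_iz^{l-1}-\tau(x_iz^l)+Qx_i\tau(z^l)+(q+1)x_iu_1.
\]
So there is a $\psi\in R$, depending on $a$ but not on $i$, such that
\begin{equation}\label{span}
\tau(x_iz^l)\equiv a_i\phi+x_i\psi,\qquad\phi=\rho_lz^{l-1}-u'.
\end{equation}

Now fix a null vector $y$ and consider $G(a)=\left(\tau\langle a,x\rangle^{l+1}\right)(y)$, a homogeneous polynomial in $a\in\mC^m$. It is harmonic, because $\tau(r^2R)\subset r^2R$. By \eqref{span} its gradient at a null vector $a$ is a linear combination of $a$ and $y$. The set
\[
U=\{a\in\mC^m:\langle a,a\rangle=0,\ \langle a,y\rangle=1\}
\]
contains $a_0=\overline{y}/\langle\overline{y},y\rangle$ and is parametrized by $a=a_0+b-\frac12\langle b,b\rangle y$, with $b$ in the vector space $\{a_0,y\}^\perp$. Its tangent vectors at $a$ are orthogonal to $a$ and $y$. Hence $G$ has a constant value $c$ on $U$.

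By homogeneity, $\langle a,y\rangle\left(G(a)-c\langle a,y\rangle^{l+1}\right)$ vanishes on the null cone. The second factor is therefore divisible by the prime $\langle a,a\rangle$. It is also harmonic, so it is zero. The powers $\langle a,x\rangle^{l+1}$ with $a\in\mC^m$ span $R_{l+1}$, which gives $(\tau g)(y)=c\,g(y)$ for all $g\in R_{l+1}$. For $f\in R_l$ the two sides of \eqref{star} thus agree at every null vector $y$, and \eqref{star} follows from the Nullstellensatz.

Finally, substituting \eqref{span} in \eqref{star} gives $(x_ia_j-x_ja_i)\phi\equiv0$, so $\phi\equiv0$. For $l\ge1$ the flat polynomial $u'/\rho_l$ then proves $(F_{l-1})$.
\end{proof}

\subsection{A positive recursion}

\begin{lemma}\label{positive}
If \eqref{pl} holds, then $D\cM_k\neq0$ for every $k\in\mN$.
\end{lemma}
\begin{proof}
Put $g_l=p_{l+1}-Qp_l$ and $h_l=Q(p_l-p_{l+1})$. Then $g_l+h_l=(1-Q)p_{l+1}$ and
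\begin{equation}\label{rec1}
h_{l+1}=Q(g_l+h_l-g_{l+1}).
\end{equation}
For $F\in\cP_l$, equations \eqref{delta} and \eqref{pl} give
\begin{equation}\label{lead}
\begin{array}{rcll}
\delta F&\equiv&\ux^{2n-1}g_lF&\bmod\ \ux^{2n}\cP,\\
\delta(\ux F)&\equiv&\ux^{2n}h_lF&\bmod\ \ux^{2n+1}\cP.
\end{array}
\end{equation}
In particular $\delta^2\cP\subset\delta(\ux\cP)\subset\ux^{2n}\cP$. From \eqref{action} and the Fischer decomposition we obtain $\dq(\ux^{j+1}\cP)\subset\ux^j\cP$ and, for $F\in\cP_s$,
\[
\begin{array}{rcll}
\dq(\ux^{2n-1}F)&\equiv&[m+2n+2s-2]\ux^{2n-2}F&\bmod\ \ux^{2n-1}\cP,\\
\dq(\ux^{2n}F)&\equiv&[2n]\ux^{2n-1}F&\bmod\ \ux^{2n}\cP.
\end{array}
\]
We apply this to the scalar operator
\[
\theta=D^2-(\dq)^2=\dq\delta+\delta\dq+\delta^2.
\]
Let $\tilde g$ be the polynomial $[m+2n+2l+2\mE](g_{l+1})$ and let $a$ be any null vector. We find
\begin{eqnarray}
\label{th1}\theta(z^{l+1}\ua)&\equiv&\ux^{2n-2}\,\tilde g\,z^{l+1}\ua\quad\bmod\ \ux^{2n-1}\cP,\\
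\label{th2}\theta(\ux z^l\ua)&\equiv&\ux^{2n-1}\left([m+2l]g_l+[2n]h_l\right)z^l\ua\quad\bmod\ \ux^{2n}\cP.
\end{eqnarray}
Because $\theta$ is scalar, \eqref{th1} and lemma \ref{cancel} show that $\theta H-\ux^{2n-2}\tilde gH\in\ux^{2n}\cP$ for $H=z^{l+1}$. By linearity this holds for all $H\in\cH_{l+1}\otimes\mR_{0,m}$, in particular for $H=\ux z^l\ua$. We compare with \eqref{th2}, cancel $\ux^{2n-1}$ and use lemma \ref{cancel} again. The result is
\begin{equation}\label{rec2}
[m+2n+2l+2\mE](g_{l+1})\equiv[m+2l]g_l+[2n]h_l.
\end{equation}
Axiom $(A1)$ says that $\delta(\ux)=0$, so $h_0\equiv0$ by \eqref{lead} and lemma \ref{cancel}.

Denote homogeneous parts of degree $d\ge0$ by a superscript $(d)$. Equations \eqref{rec1} and \eqref{rec2} give $g_l^{(d)}\equiv\alpha_lg_0^{(d)}$ and $h_l^{(d)}\equiv\beta_lg_0^{(d)}$, where $\alpha_0=1$, $\beta_0=0$ and
\[
\alpha_{l+1}=\frac{[m+2l]\alpha_l+[2n]\beta_l}{[m+2l+2n+2d]},\qquad \beta_{l+1}=Q(\alpha_l+\beta_l-\alpha_{l+1}).
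\]
In the first formula the coefficients of $\alpha_l$ and $\beta_l$ lie strictly between $0$ and $1$. If $\alpha_l>0$ and $\beta_l\ge0$, it follows that $0<\alpha_{l+1}\le\alpha_l+\beta_l$, and hence $\beta_{l+1}\ge0$. So every $\alpha_l$ is positive.

Suppose now that $D\cM_k=0$ for some $k$. Then $\delta(z^k\ua)=0$, so $g_k\equiv0$ by \eqref{lead} and lemma \ref{cancel}. As $\alpha_k>0$ for each $d$, we get $g_0\equiv0$, and then $g_l\equiv h_l\equiv0$ for all $l$. Thus all $p_l\equiv0$, which contradicts $\tau R\not\subset r^2R$.
\end{proof}

\begin{theorem}\label{rigid}
Let $m\ge3$. If a linear operator $D$ on $\cP$ satisfies $(A1)$--$(A3)$ and $D\cM_k=0$ for infinitely many $k$, then $D=\dq$.
\end{theorem}
\begin{proof}
If $D\ne\dq$, lemmas \ref{mult} and \ref{positive} imply that $D$ annihilates no $\cM_k$ at all.
\end{proof}

\subsection{Invariant operators}

Lemma \ref{positive} also yields a characterization which does not mention monogenic functions. The group Spin$(m)$ acts on $\cP$ by $F(\ux)\mapsto sF(s^{-1}\ux s)$. This action commutes with $\ux$ and with $\dq$.

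\begin{theorem}
For $m\ge3$, the only Spin$(m)$-invariant linear operator on $\cP$ satisfying $(A1)$--$(A3)$ is $\dq$.
\end{theorem}
\begin{proof}
Let $D\ne\dq$ be such an operator. The scalar operators $S$, $D^2$ and $\tau$ commute with $SO(m)$. The $\cH_l$ are irreducible and pairwise inequivalent, so each of these operators acts on $\cH_l$ as multiplication by a polynomial in $t=\ux^2$. Hence \eqref{pl} holds. Moreover, by \eqref{action} and \eqref{delta} there are polynomials $b_l$ and $c_l$ with
\[
DM=b_l(t)\ux M,\qquad D(\ux M)=c_l(t)M\qquad\mbox{for }M\in\cM_l,
\]
and $c_0=[m]$. The operator $S$ has the same multiplier on $\ux$ as on $\cM_1$, which gives $c_1=[m+2]+Qt(b_0-b_1)$. The same comparison for $D^2$, using $(A2)$, gives
\[
[m]b_0(t)=[m+2+\mE]b_1(t)+Qt\,(b_0(t)-b_1(t))\,b_1(Qt).
\]
If the last term is nonzero, its degree exceeds those of $b_0$ and $b_1$, which is impossible. So $b_1=0$ or $b_1=b_0$, and in both cases the equation forces $b_0=0$. Then $D\cM_0=0$, contradicting lemma \ref{positive}.
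\end{proof}

\section{$q$-Dirac operators without the fourth axiom}

We return to real coefficients and $m\ge2$. At no extra cost we allow a dimension parameter $\mu>0$ and replace $(A1)$ by $D(\ux)=[\mu]$.

\subsection{Classification of the homogeneous solutions}

\begin{definition}
A \emph{homogeneous solution} is a linear operator $D$ on $\cP$ which satisfies $(A2)$, $(A3)$, $D(\ux)=[\mu]$ and $D\cP_k\subset\cP_{k-1}$ for all $k$. Its Laplace operator is $\Delta_D=-D^2=\sum_iD_i^2$.
\end{definition}

\begin{definition}
A \emph{harmonic system} is a sequence of subspaces $V_k\subset R_k$, $k\in\mN$, such that (with $V_{-1}=0$)
\[
R_k=V_k\oplus r^2R_{k-2}\qquad\mbox{and}\qquad x_iV_k\subset V_{k+1}\oplus r^2V_{k-1}.
\]
For $v\in V_k$ we write $x_iv=A_iv+r^2B_iv$, with $A_iv\in V_{k+1}$ and $B_iv\in V_{k-1}$.
\end{definition}

A harmonic system gives a decomposition $R=\bigoplus_{j,k}r^{2j}V_k$. The notion involves neither $q$ nor $\mu$.

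\begin{lemma}\label{ladder}
Let $D$ be a homogeneous solution. If $v\in R_k$ satisfies $\Delta_Dv=0$ and $Sv=[\mu+2k]v$, then
\[
\Delta_D(r^{2j}v)=[2j][\mu+2j+2k-2]r^{2j-2}v.
\]
\end{lemma}
\begin{proof}
Equation \eqref{Cij} gives $\Delta_Dr^2=Q^2r^2\Delta_D+(q+1)S$ and $Sr^2=Qr^2S+[4]r^2$. By induction on $j$, the second relation yields $S(r^{2j}v)=([\mu+2j+2k]+Q[2j])r^{2j}v$, after which the first yields the claim.
\end{proof}

\begin{theorem}\label{class}
For every $\mu>0$, the formula
\begin{equation}\label{formula}
D_i(r^{2j}v)=[2j]\,r^{2j-2}A_iv+[\mu+2j+2k-2]\,r^{2j}B_iv,\qquad v\in V_k,
\end{equation}
defines a bijection from the harmonic systems onto the homogeneous solutions. The inverse is given by $V_k=R_k\cap\ker\Delta_D$.
\end{theorem}
\begin{proof}
We start from a harmonic system. For $v\in V_k$ we have the direct decomposition
\[
x_ix_jv=A_iA_jv+r^2(A_iB_j+B_iA_j)v+r^4B_iB_jv.
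\]
Therefore $A_iB_j+B_iA_j$ and $B_iB_j$ are symmetric in $i,j$. Summing over $i=j$ shows that $\sum_i(A_iB_i+B_iA_i)=1$ and $\sum_iB_i^2=0$. The operators \eqref{formula} satisfy \eqref{Leib} because $[u+2]=Q[u]+q+1$. On $V_k$ we calculate
\begin{eqnarray*}
C_{ij}&=&[\mu+2k](A_iB_j+B_iA_j)+(1+Q)[\mu+2k-2]r^2B_iB_j,\\
D_iD_j&=&[\mu+2k-2][\mu+2k-4]B_iB_j.
\end{eqnarray*}
Both are symmetric in $i,j$. By \eqref{Cij} and induction on the power of $r^2$, they are symmetric on all of $R$. Lemma \ref{vector} now gives $(A2)$ and $(A3)$. Furthermore $S=[\mu+2k]$ and $\Delta_D=0$ on $V_k$. Hence $D(\ux)=S(1)=[\mu]$, and lemma \ref{ladder} shows that $V_k=R_k\cap\ker\Delta_D$.

Conversely, let $D$ be a homogeneous solution. The operators $P=1+(q-1)\ux D$ and $P'=1+(q-1)D\ux$ preserve each $\cP_k$. We have $P\ux=\ux P'$, and $(A2)$ gives $P'\ux=Q\ux P$ and
\[
P'P=1+(q-1)S+(q-1)^2Qr^2\Delta_D.
\]
So $P'P$ is scalar. We claim that it equals $q^{\mu+2k}$ on $\cP_k$. For $k=0$ this follows from $D(1)=0$ and $D(\ux)=[\mu]$. If it holds for $k$, then also $PP'=q^{\mu+2k}$ on $\cP_k$, since this space is finite-dimensional. Hence $P'P\ux=Q\ux PP'=q^{\mu+2k+2}\ux$ on $\cP_k$. As $P'P$ is scalar, the components of this identity prove the claim for $k+1$.

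The claim means that $S=[\mu+2\mE]-(q-1)Qr^2\Delta_D$. Substitution in \eqref{key} leads to
\begin{equation}\label{comm}
(q+1)D_i=\Delta_Dx_i-Qx_i\Delta_D.
\end{equation}
Put $V_k=R_k\cap\ker\Delta_D$. Then $S=[\mu+2k]$ on $V_k$, so lemma \ref{ladder} applies. If $R_{k-2}=\bigoplus_jr^{2j}V_{k-2-2j}$, the lemma shows that $\Delta_Dr^2$ is invertible on $R_{k-2}$. By induction we obtain $R_k=V_k\oplus r^2R_{k-2}$ for all $k$.

For $v\in V_k$ with $k\ge1$ we have $D_iv\in V_{k-1}$, because $D_i$ commutes with $\Delta_D$. Equation \eqref{comm} and lemma \ref{ladder} give
\[
\Delta_D\left(x_iv-\frac{r^2D_iv}{[\mu+2k-2]}\right)=0.
\]
Also $x_iV_0\subset R_1=V_1$. So $(V_k)$ is a harmonic system and \eqref{formula} holds for $j=0$. By \eqref{Leib} it holds for all $j$.
\end{proof}

\subsection{Measures on the sphere}

We call a probability measure $\nu$ on $\mS^{m-1}$ \emph{admissible} if it is invariant under $x\mapsto-x$ and $\int f^2d\nu>0$ for every nonzero homogeneous $f\in R$. Let $V_k^\nu$ be the orthogonal complement of $r^2R_{k-2}$ in $R_k$ with respect to $\nu$. Then $x_iV_k^\nu$ is orthogonal to $r^4R_{k-3}$, whose orthogonal complement in $R_{k+1}$ is $V^\nu_{k+1}\oplus r^2V^\nu_{k-1}$. So $(V_k^\nu)$ is a harmonic system, and theorem \ref{class} provides a homogeneous solution $D^\nu$.

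For the uniform measure $\omega$ we have $V_k^\omega=\cH_k$ and $B_i=\partial_{x_i}/(m+2k-2)$ on $\cH_k$, $k\ge1$. By \eqref{onH} and \eqref{Leib}, $D^\omega=\dq$ when $\mu=m$.

With an arbitrary harmonic system we associate the linear functional $L$ on $R$ given by $L(r^{2j})=1$ and $L(r^{2j}V_k)=0$ for $k\geq1$. It satisfies $L(r^2f)=L(f)$ and vanishes on odd polynomials. Multiplication by $x_i$ changes the index of $V_k$ by one, so
\begin{equation}\label{orth}
L(fv)=0\qquad\mbox{for }v\in V_k\mbox{ and }\deg f<k.
\end{equation}
For the system $(V_k^\nu)$ the functional $L$ is integration against $\nu$. Conversely, if $L$ is integration against an admissible $\nu$, then \eqref{orth} and a comparison of dimensions give $V_k=V_k^\nu$.

\begin{theorem}\label{Favard}
For every $\mu>0$, the map $\nu\mapsto D^\nu$ is a bijection from the admissible measures onto the homogeneous solutions whose Fischer product
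\[
(f,g)_D=\left(f(D_1,\dots,D_m)g\right)(0)
\]
is positive definite on $R$.
\end{theorem}
\begin{proof}
Take any homogeneous solution, an element $v\in V_k$ and a monomial $f$ of degree $2j+k$. We expand $(f,r^{2j}v)_D$ and $L(fv)$ into words in the $A_i$ and $B_i$. In both cases only the words with $j$ letters $A$ and $j+k$ letters $B$ contribute. The first term of \eqref{formula} lowers $j$ and preserves $j+k$, while the second lowers $j+k$ and preserves $j$. So all these words carry the same factor, and
\[
(f,r^{2j}v)_D=\prod_{s=1}^j[2s]\prod_{s=1}^{j+k}[\mu+2s-2]\;L(fv).
\]
Homogeneous polynomials of different degrees are orthogonal for $(\cdot,\cdot)_D$. Together with \eqref{orth}, this shows that all spaces $r^{2j}V_k$ are mutually orthogonal. It also shows that the Fischer product is positive definite if and only if $L(f^2)>0$ for every nonzero homogeneous $f$. This is the case for $D^\nu$.

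Conversely, assume this positivity. The even and the odd part of a polynomial are each congruent to a homogeneous polynomial modulo $r^2-1$. Hence $L(f^2)\ge0$ for all $f\in R$. A linear functional which is nonnegative on squares and vanishes on $(r^2-1)R$ is integration against a positive measure $\nu$ on the sphere, by Schm\"udgen's theorem \cite{Sch}. Measures on the sphere are determined by their moments. Therefore $\nu$ is unique and admissible, and $D=D^\nu$.
\end{proof}

\begin{remark}
Let $\nu$ be given by the Dunkl weight, of degree $2\gamma$, of a finite reflection group with nonnegative multiplicities, and take $\mu=m+2\gamma$. Then $V_k^\nu$ is the space of $h$-harmonics, on which the Dunkl operators act as $(\mu+2k-2)B_i$, see \cite{DX}. They also satisfy \eqref{Leib} with $q=1$. So \eqref{formula} is a commuting $q$-deformation of the Dunkl operators, for every finite reflection group.
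\end{remark}

\section{The exact criterion for uniqueness}

From now on $\mu=m$. We say that $D$ \emph{lowers the degree} if $D\cP_k\subset\bigoplus_{l<k}\cP_l$ for all $k$.

\subsection{Two dimensional case}

For $m=2$ the null cone is reducible and the arguments of section 3 do not apply. For operators which lower the degree they can be replaced by the results of section 4 and a second positive recursion.

\begin{lemma}\label{plane}
Let $m=2$. If a linear operator $D$ lowers the degree, satisfies $(A1)$--$(A3)$ and annihilates $\cM_k$ for all $k$ in an infinite set $K$, then $D=\dq$.
\end{lemma}
\begin{proof}
We complexify and put $z=x_1+\mathrm{i}x_2$ and $w=x_1-\mathrm{i}x_2$, so $r^2=zw$. The operators $X=(D_1-\mathrm{i}D_2)/(q+1)$ and $Y=(D_1+\mathrm{i}D_2)/(q+1)$ satisfy
\begin{equation}\label{XY}
Yw+QzX=Xz+QwY,\qquad XY=YX,\qquad Yz^k=0\quad(k\in K).
\end{equation}
The first relation is $C_{12}=C_{21}$. The last is the scalar part of $D(z^k\ua)=0$ for $a=(1,\mathrm{i})$.

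Write $D=\sum_{d\ge0}D^{(d)}$ with $D^{(d)}$ homogeneous of degree $-1-d$. Then $D^{(0)}$ is a homogeneous solution which annihilates $\cM_k$ for $k\in K$. Its square is scalar and annihilates $z^k\ua$, so $z^k\in V_k$ for these $k$. Equation \eqref{orth} with $f=z^{j-1}w^{k-1-j}$ gives $L(z^{2j})=0$ for $1\le j<k$. Since $K$ is infinite and $L$ is real, $L$ is integration against $\omega$. Hence $D^{(0)}=\dq$. For this operator, \eqref{onH} and \eqref{Leib} identify $X$ and $Y$ with the Jackson derivatives $\partial_z^Q$ and $\partial_w^Q$, where $\partial^Q_z(z^lw^s)=[l]_Qz^{l-1}w^s$.

Suppose that $d\ge1$ is minimal with $D^{(d)}\ne0$. Let $\xi$ and $\eta$ be the parts of degree $-1-d$ of $X$ and $Y$. By \eqref{Leib}, $\xi r^2=Qr^2\xi$ and $\eta r^2=Qr^2\eta$. For $l\ge1$, the first two relations in \eqref{XY} give
\begin{eqnarray}
\label{xi}\xi(z^{l+1})&=&Q\left(z\,\xi(z^l)+zw\,\eta(z^{l-1})-w\,\eta(z^l)\right),\\
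\nonumber\partial_z^Q\eta(z^l)&=&\partial_w^Q\xi(z^l)+[l]_Q\,\eta(z^{l-1}).
\end{eqnarray}
Fix $s\geq1$ and put $N=s+d$. Let $u_l$ be the coefficient of $z^{l-N}w^{s-1}$ in $\eta(z^l)$, and $-v_l$ that of $z^{l-N-1}w^s$ in $\xi(z^l)$. Coefficients belonging to a negative exponent are zero. We obtain $v_{N+1}=Qu_N$ and, for $l>N$,
\[
[l-N]_Q\,u_l=[l]_Q\,u_{l-1}-[s]_Q\,v_l,\qquad v_{l+1}=Q(v_l+u_l-u_{l-1}).
\]
We claim that the solution of this recursion with $u_N=1$ has $u_l>0$ for all $l\ge N$.

For $Q<1$, assume $u_{l-1}>0$ and $v_l\le u_{l-1}$, which is true for $l=N+1$. Then $u_l>0$ because $l>s$, and $v_{l+1}\le Qu_l\le u_l$.

For $Q>1$, assume $u_{l-1}>0$ and $v_l\le Q^{l-N}u_{l-1}$, which is again true for $l=N+1$. From $[l]_Q-Q^{l-N}[s]_Q\ge[l-N]_Q$ we get $u_l\ge u_{l-1}$. Therefore
\[
v_{l+1}\le Q^{l-N+1}u_{l-1}+Q(u_l-u_{l-1})\le Q^{l-N+1}u_l.
\]

This proves the claim. By \eqref{XY} we have $u_k=0$ for some $k\ge N$, so $u_N=0$ and all $u_l$ vanish. Since $s$ was arbitrary, $\eta(z^l)=0$ for all $l$. We have $\xi(1)=\xi(z)=0$ for reasons of degree, so \eqref{xi} gives $\xi(z^l)=0$ for all $l$. By complex conjugation $\xi$ and $\eta$ also annihilate every $w^l$, and hence all of $R$. This contradicts $D^{(d)}\neq0$.
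\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $q>0$, $q\neq 1$ and $K\subset\mN$. For $m\ge3$ the following are equivalent:
\begin{itemize}
\item[(i)] $\dq$ is the only linear operator $D$ on $\cP$ satisfying $(A1)$--$(A3)$ and $D\cM_k=0$ for all $k\in K$;
\item[(ii)] $K$ is infinite.
\end{itemize}
For $m=2$ the same equivalence holds within the class of operators which lower the degree.
\end{theorem}
\begin{proof}
Theorem \ref{rigid} and lemma \ref{plane} show that (ii) implies (i). Now let $K\subset\{0,\dots,N\}$. Choose a nonzero real spherical harmonic $H$ of even degree greater than $2N+2$, scaled so that $|H|<1$ on the sphere. The measure $d\nu=(1+H)d\omega$ is admissible and differs from $\omega$. By theorem \ref{Favard}, $D^\nu$ is a homogeneous solution different from $\dq$.

The moments of $\nu$ and $\omega$ agree up to degree $2N+2$, so $V_k^\nu=\cH_k$ for $k\le N+1$. Formula \eqref{formula} then shows that $D^\nu=\dq$ on all polynomials of degree at most $N$. In particular $D^\nu\cM_k=0$ for $k\in K$, so (i) fails.
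\end{proof}

\section{Conclusion}

For $m\ge3$ the role of the fourth axiom of Coulembier and Sommen is now known exactly. It can be restricted to any infinite set of degrees, or replaced by Spin$(m)$-invariance, but it cannot be restricted to a finite set. Without it there is one homogeneous solution for each harmonic system. The positive ones correspond to the admissible measures on the sphere, and among these the fourth axiom selects the uniform measure.

Two questions are not settled here. We do not know whether the hypothesis on the degree can be removed for $m=2$, and we have not classified the inhomogeneous solutions of $(A1)$--$(A3)$.

\end{document}
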